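\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\cE{{\cal E}}
\def\cP{{\cal P}}
\def\cL{{\cal L}}
\def\cH{{\cal H}}
\def\cJ{{\cal J}}

\begin{document}
\title{Anderson localized dark soliton with an infinite lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a dark soliton formed by $N$ repulsive bosons on a ring with a weak disorder potential. Its Anderson localized states have so far been obtained from an effective Hamiltonian and assigned a finite golden-rule lifetime. We start from the $N$-body Hamiltonian and let $N\to\infty$ at fixed circumference and localization length, both measured in healing lengths. For every realization of the disorder and almost every rotation velocity of the ring, we prove that each eigenstate of the effective Hamiltonian, multiplied by the Bethe wavefunction of the soliton at rest, approaches an exact $N$-body eigenstate in norm. The soliton thus stays localized for all times, although its excitation energy is of order $N$. At the exceptional velocities the lifetime of a nondegenerate state is still at least $\exp(\gamma\sqrt N)$ with $\gamma>0$.
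\end{abstract}

\maketitle

\section{Introduction}

Anderson localization \cite{anderson} has been observed in atomic gases with negligible interactions \cite{billy}. Solitons offer a way to look for it in systems where interactions are essential. The position of a soliton is a quantum degree of freedom \cite{dziarmaga}, and in weak disorder it is predicted to localize like a single particle \cite{sacha}. A bright soliton is a ground state protected by a gap, and many-body simulations support this prediction \cite{delande13}.

A dark soliton is a highly excited state with a negative mass. In an external potential it can lose energy by accelerating and emitting sound \cite{bilas,pelinovsky}. Mochol, P\l{}odzie\'n and Sacha \cite{mochol} obtained its localized states from an effective Hamiltonian and coupled them linearly to Bogoliubov phonons. Evaluating the Fermi golden rule numerically, they found long but finite lifetimes. Wadkin-Snaith and Gangardt \cite{wadkin} likewise found that the quantized levels of a trapped soliton are resonances. The effective one-body description has been tested numerically over limited times \cite{delande14}. In the clean Lieb-Liniger model \cite{lieb}, dark solitons are associated with the lowest states of given momentum, called yrast states \cite{kulish,kanamoto,syrwid,shamailov}; see \cite{recent} for recent work. To our knowledge, localization of a dark soliton has not been derived from the $N$-body problem, and its decay has not been controlled beyond perturbation theory.

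Here we do both, for a ring of arbitrary fixed length in the limit of high density. The outcome is that for almost every rotation velocity the localized states do not decay at all. The reason is a competition between two exponents. To pay for a phonon, the soliton has to change its momentum by about $\sqrt N$ quanta, and the amplitude for this is at most $\exp(-{\rm const}\sqrt N)$. The number of many-body levels available for the decay is at most $\exp({\rm const}\,N^{1/3})$. Resonances therefore almost never occur.

Section~\ref{cl} gives the properties of the classical soliton that we need. In Secs.~\ref{order}--\ref{eff} we derive the spectrum of the clean gas and the effective Hamiltonian. These sections are preparatory: the link between yrast states and solitons is familiar, but we need it with an energy resolution finer than $1/N$, so we include proofs. The main result is stated in Sec.~\ref{loc} and proved in Sec.~\ref{life}. Section~\ref{concl} summarizes it and its limits.

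\section{Classical description}
\label{cl}

Let an even number $N$ of bosons move on a ring of circumference $L$, and put $\rho=N/L$ and $\kappa=2\pi/L$. The unit of length is the healing length, and $\hbar$ and the atomic mass equal one, so the coupling constant is $1/\rho$. Wavefunctions are antiperiodic. This describes a ring rotating with velocity $\pi/L$, on which a single phase flip can be at rest. Spatial integrals run over one period, and $C$ denotes constants independent of $N$.

A condensate $\sqrt\rho\,u(x)$ with $\int|u|^2=L$ has energy $\rho\cE[u]$ and momentum $\rho\cP[u]$, where
\be
\cE[u]=\frac12\int\left(|u'|^2+|u|^4\right),\quad
\cP[u]=\int{\rm Im}(u^*u').
\ee
The normalized dark soliton at rest is \cite{carr}
\be
\phi(x)=\sqrt m\,\frac{2{\sf K}}{L}\,
{\rm sn}\!\left(\frac{2{\sf K}x}{L}\Big|m\right),
\ee
where ${\sf K}(m)$ and ${\sf E}(m)$ are the complete elliptic integrals and $4{\sf K}({\sf K}-{\sf E})=L^2$. It solves $-\phi''/2+\phi^3=\mu\phi$ for some $\mu$. Thus $\cL_-\phi=0$ and $\cL_+\phi'=0$, with
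\be
\cL_-=-\tfrac12\partial_x^2+\phi^2-\mu,\qquad
\cL_+=\cL_-+2\phi^2.
\ee
For every normalized $u$,
\be
\cE[u]-\cE[\phi]=\la u|\cL_-|u\ra+\frac12\int(|u|^2-\phi^2)^2.
\label{ident}
\ee
Let $e(P)$ be the minimum of $\cE$ over normalized $u$ with $\cP[u]=P$. It is attained, because both constraints are weakly continuous in the Sobolev space $H^1$.

We use the oscillation theorem for Hill operators \cite{magnus}. Periodic eigenvalues obey $\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\dots$, and the eigenfunctions of $\lambda_{2s-1},\lambda_{2s}$ have $2s$ zeros per period. Antiperiodic eigenvalues obey $\lambda_1\le\lambda_2<\lambda_3\le\dots$, with $2s-1$ zeros.

\subsection{Dark soliton as a constrained minimum}
\label{minim}

We show that the minimizers at $P=0$ are exactly $e^{i\theta}\phi(x-q)$. If a minimizer has a zero, translate it to $x=0$. On $(0,L)$ with Dirichlet conditions, the positive function $\phi$ is the ground state of $\cL_-$. Equation~(\ref{ident}) then gives $u=e^{i\theta}\phi$.

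Suppose instead that $u=fe^{i\theta(x)}$ with $f>0$. The total phase $\Theta=\int\theta'$ is an odd multiple of $\pi$, while $\int f^2\theta'=0$. Hence $f$ is not constant. Minimization over $\theta$ gives
\be
\theta'=j(f^{-2}-1),\quad j=\Theta/S,\quad S=\int f^{-2}-L>0.
\ee
So $f$ minimizes $\frac12\int(f'^2+f^4)+\Theta^2/2S$ at fixed norm, and
\be
-f''+2f^3+j^2f^{-3}=2\mu'f
\label{feq}
\ee
for some $\mu'$. The second variation is the Hill operator obtained by linearizing (\ref{feq}), plus a multiple of $(\int f^{-3}\delta f)^2$. That Hill operator annihilates $f'$. If the least period of $f$ were smaller than $L$, then $f'$ would have at least four zeros and the operator at least three negative eigenvalues. A negative direction orthogonal to $f$ and $f^{-3}$ would exist, which is impossible at a minimum. The least period is therefore $L$.

For $z=f^2$ the first integral of (\ref{feq}) is
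$z'^2=4(z-z_1)(z_2-z)(z_3-z)$, with $0<z_1\le z\le z_2<z_3$ and $z_1z_2z_3=j^2$. The integral $\int(1-tz)^2z^{-1}dx$ is smallest at $t=1$, where it equals $S$. Choosing $t=1/z_2$ we obtain
\be
|\Theta|\le\int_{z_1}^{z_2}\frac{(1-z/z_2)^2}{\sqrt{1-z/z_3}}\,
\frac{\sqrt{z_1z_2}\;dz}{z\sqrt{(z-z_1)(z_2-z)}}<\pi,
\ee
because the first fraction is below one and the second integrates to $\pi$. This contradicts $|\Theta|\ge\pi$.

\subsection{Effective mass}

Next we expand $e(P)$, using the standard analysis of a constrained Hessian \cite{gallay}. Both $\phi$ and $\phi'$ have one zero per period, and every eigenvalue of $\cL_+$ lies strictly above the corresponding one of $\cL_-$. Hence zero is the first antiperiodic eigenvalue of $\cL_+$ and the second of $\cL_-$, and it is simple in both cases.

Put $b(x)=\phi(x)\int_0^x(\phi^2-1)-\phi'(x)$. This function is antiperiodic and orthogonal to $\phi$. Differentiation gives $\cL_-b=\phi'$, and integration by parts gives $\la b|\cL_-|b\ra=-M/2$, where
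\be
M=\int\left[2\phi'^2+(\phi^2-1)^2\right]>0.
\label{mass}
\ee
Since $\cL_-$ has only one negative direction, it is strictly positive on functions orthogonal to $\cL_-b=\phi'$ and to $\phi$.

After a translation and a change of phase, any normalized $u$ near $\phi$ can be written as $u=\phi+\alpha+i(tb+\beta)$, with real $t$, real $\alpha\perp\phi'$ and real $\beta\perp\phi,\phi'$. With $\delta=\|u-\phi\|_{H^1}$ we have $\cP[u]=Mt+O(\delta^2)$ and
\begin{align}
\cE[u]-\cE[\phi]={}&-\tfrac12Mt^2+\la\alpha|\cL_+|\alpha\ra\nonumber\\
&+\la\beta|\cL_-|\beta\ra+O(\delta^3).
\label{hess}
\end{align}
The normalized trial function $\phi+itb$ gives the upper bound in
\be
e(P)=e(0)-\frac{P^2}{2M}+O(|P|^3).
\label{eP}
\ee
By this bound and Sec.~\ref{minim}, minimizers tend to $\phi$ in $H^1$ as $P\to0$, up to symmetries. For them the left side of (\ref{hess}) is negative, so $\alpha,\beta=O(t)$ and $t=P/M+O(P^2)$. The lower bound follows.

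For $L\to\infty$ we have $\phi\to\tanh x$ and $M\to4$. Thus $-\rho M$ becomes the mass $-4\rho$ of Refs.~\cite{dziarmaga,mochol}.

\section{Quantum description}

Without disorder the Hamiltonian is
\be
H_0=\frac12\sum_jp_j^2+c\sum_{i<j}\delta(x_i-x_j),\qquad c=\frac1\rho.
\ee
The total momentum $\hat P=\sum_jp_j$ takes the values $\kappa n$ with integer $n$. Let $E_n$ be the lowest energy in sector $n$ and $\Psi_n$ the normalized state. We shall show that, for large $N$ and $|n|\le N/4$, the level $E_n$ is simple and lies at least $\Delta>0$ below the rest of its sector, with $\Delta$ independent of $N$ and $n$. We shall also show that
\be
E_n-E_0=-\frac{(\kappa n)^2}{2\rho M}
\left[1+o(1)+O\!\left(\frac{|n|}{N}\right)\right],
\label{disp}
\ee
where $o(1)$ does not depend on $n$.

\subsection{Bethe states: Ordering of levels}
\label{order}

The Bethe states form an orthogonal eigenbasis of $H_0$ \cite{lieb,dorlas}. (The antiperiodic case follows from the periodic one by shifting all momenta by $\pi/L$.) They are labelled by half-odd integers $r_1\le\dots\le r_N$, and their roots solve
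\be
Lk_j+2\sum_l\arctan\frac{k_j-k_l}{c}
=2\pi\Big(r_j+j-\frac{N+1}2\Big).
\label{bethe}
\ee
For every ordered real sequence $r$ there is a unique real solution, and $k_1<\dots<k_N$ \cite{yang}. The energy is $E=\frac12\sum k_j^2$ and the momentum is $\sum k_j=\kappa\sum r_j$. An equivalent form of (\ref{bethe}) is
\be
Lk_j=2\pi r_j+2\sum_{l\ne j}\arctan\frac{c}{k_j-k_l}.
\label{bethe2}
\ee

Differentiating (\ref{bethe}) gives $dk=\kappa(1+\Lambda)^{-1}dr$, where
\be
(\Lambda f)_j=\sum_lw_{jl}(f_j-f_l),\quad
w_{jl}=\frac{2c/L}{c^2+(k_j-k_l)^2}.
\ee
For large $s$ the matrix $T=1-\Lambda/s$ has nonnegative entries. It also preserves nondecreasing sequences, like a monotone Markov chain \cite{keilson}. To see this it suffices to take a step, $f_l=0$ for $l<i$ and $f_l=1$ for $l\ge i$. Then $(Tf)_j$ equals $s^{-1}\sum_{l\ge i}w_{jl}$ for $j<i$ and $1-s^{-1}\sum_{l<i}w_{jl}$ for $j\ge i$. Both expressions increase with $j$, and for large $s$ the first is below the second.

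The series $(1+\Lambda)^{-1}=\sum_{a\ge0}s^aT^a/(1+s)^{a+1}$ now has two consequences. First, raising any $r_j$ lowers no root. Second, $\partial E/\partial r_j=\kappa[(1+\Lambda)^{-1}k]_j$ increases strictly with $j$. Let $S_i$ be the sum of the $i$ largest labels. Summation by parts along a straight segment between two label sequences shows that, at fixed momentum, raising the $S_i$ strictly raises the energy.

Let $r^{(n)}$ consist of $N/2-n$ labels $-1/2$ and $N/2+n$ labels $1/2$. Let $\tilde r^{(n)}$ be $r^{(n-1)}$ with its last label raised to $3/2$. Both lie in sector $n$. For $i\ge1$ their sums are
\be
S_i=\min\{i/2+a,\;n+(N-i)/2\},
\label{sums}
\ee
with $a=0$ and $a=1$, respectively. Any sequence in this sector with $r_N\ge3/2$ has sums at least those of $\tilde r^{(n)}$: either its $i$ largest labels are all positive, or its remaining labels are all negative. Sequences with $r_1\le-3/2$ are mirror images of such sequences in sector $-n$.

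Hence $r^{(n)}$ is the unique lowest state of its sector. If $\tilde E_n$ is the energy of $\tilde r^{(n)}$, the next level is $\min(\tilde E_n,\tilde E_{-n})$.

\subsection{Bethe states: Distribution of roots}
\label{roots}

From now on we need only $r^{(n)}$ and $\tilde r^{(n)}$. Their roots are bounded. Indeed, put $m_s=N^{-1}\sum|k_j|^s$, multiply (\ref{bethe2}) by ${\rm sgn}(k_j)|k_j|^s$, sum over $j$, symmetrize the double sum and use $|\arctan x|\le|x|$. For integer $s\ge1$ this gives
\be
m_{s+1}\le\frac{3\pi}{L}m_s+\sum_{i=0}^{s-1}m_im_{s-1-i}.
\ee
With $m_1^2\le m_2$ it implies $m_1\le1+3\pi/L$. By induction, $m_s$ is at most the $s$th moment of the semicircle law of radius 2 centered at $1+3\pi/L$. Letting $s\to\infty$ we get $|k_j|\le3+3\pi/L$.

To locate the roots we use the classical limit of the Baxter equation; compare \cite{pasquier,bettelheim}. Define $Q(k)=\prod_j(k-k_j)$, $G=Q'/NQ$, and
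\begin{gather}
a_\pm(k)=e^{\pm ikL/2}\,\frac{Q(k\mp ic)}{Q(k)},\nonumber\\
\tau=\frac{a_+-a_-}{2i},\qquad Y=\frac{a_++a_-}{2}.
\end{gather}
By (\ref{bethe2}) the residues of $\tau$ vanish, so $\tau$ is entire. At a fixed distance from the roots,
\begin{gather}
a_\pm=\exp\left\{\pm iL\left[\frac k2-\int_0^1G(k\mp ict)\,dt\right]\right\},
\label{apm}\\
Y^2+\tau^2=\prod_j\left[1+\frac{c^2}{(k-k_j)^2}\right]=1+O(N^{-1}).
\label{Ytau}
\end{gather}

On the real axis $\tau=|a_+|\sin\vartheta_N$, where
\be
\vartheta_N(k)=\frac{kL}2-\sum_l\arctan\frac{c}{k-k_l}.
\ee
Between $k_j$ and $k_{j+1}$ this phase increases from $\pi(r_j-\frac12)$ to $\pi(r_{j+1}+\frac12)$, and it tends to $\pm\infty$ as $k\to\pm\infty$. For each integer $s$ there is therefore exactly one point $\xi_s$, distinct from the roots, with $\vartheta_N(\xi_s)=\pi s$. It separates the roots with $r_j<s$ from those with $r_j>s$. Also $|a_+|\ge c/|k-k_j|$ and $\vartheta_N'(k_j\pm0)>1/c$, so
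\be
|\tau(k_j)|\ge1.
\label{band}
\ee

Take any sequence of these states with $N\to\infty$ and $\limsup|n|/N\le1/4$. Along a subsequence the root distribution converges to a probability measure $\sigma$. Put
\be
\vartheta(k)=\frac{kL}2-L\int\frac{d\sigma(k')}{k-k'}.
\ee
By (\ref{apm}) on large circles and the maximum principle, $\tau$ converges locally uniformly to an entire function $\tau_\infty=\sin\vartheta$, which is real on the real axis. Local inversion of the sine shows that $\vartheta$ extends continuously from the upper half-plane to the axis. There ${\rm Im}\,\vartheta/\pi L$ is the density of $\sigma$.

This density is positive exactly where $|\tau_\infty|>1$. That set consists of finitely many intervals, and on each of them ${\rm Re}\,\vartheta$ is a constant half-odd multiple of $\pi$. Off the support, $\vartheta'\ge L/2$. Thus ${\rm Re}\,\vartheta$ is nondecreasing, and $\{|\tau_\infty|\ge1\}$ is the union of the sets $I_r=\{{\rm Re}\,\vartheta=\pi r\}$ with half-odd $r$. Each $I_r$ is an interval or a point.

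By (\ref{band}), roots accumulate only on these sets. Near the point where $\vartheta=\pi s$ we therefore have $\vartheta_N\to\vartheta$, so $\xi_s$ converges to that point. It follows that the roots with label $r$ accumulate only on $I_r$, and that $\sigma(I_r)$ is their limiting fraction. Consequently the support of $\sigma$ is
\be
I=I_{-1/2}\cup I_{1/2}=[b_1,b_2]\cup[b_3,b_4],
\ee
with $b_1<b_2<b_3<b_4$. All roots approach $I$, except that the last root of $\tilde r^{(n)}$ tends to the point $I_{3/2}=\{k_*\}$, with $k_*>b_4$.

Let $k_0\in I_r$, $r=\pm1/2$, be a zero of $1-\tau_\infty^2$ of order $s$. Then $\vartheta-\pi r\simeq A(k-k_0)^{s/2}$ with $A\ne0$. Since ${\rm Im}\,\vartheta>0$ in the upper half-plane, either $s=1$, or $s=2$ and $A>0$. The second case is excluded because ${\rm Re}\,\vartheta$ is constant on $I_r$. So $1-\tau_\infty^2$ changes sign at $k_0$, and its zeros on $I$ are just the four endpoints, all simple.

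By the Hurwitz theorem, $1-\tau^2$ has exactly four zeros $b_i^N\to b_i$ near $I$. Let
\be
y_N(k)=\Big[\prod_{i=1}^4(k-b_i^N)\Big]^{1/2}\sim k^2
\ee
have its cuts along the two intervals, and let $y$ be its limit. On any fixed pair $\Gamma$ of small contours around the two intervals, (\ref{Ytau}) gives
\be
Y=y_Ng_N\,[1+O(N^{-1})].
\label{factor}
\ee
Here $g_N$ and $1/g_N$ are analytic and uniformly bounded on and inside $\Gamma$. In the same way $\cos\vartheta/y$ is analytic and nonzero near $I$.

\subsection{Bethe states: Gap and smoothness of the band}
\label{gap}

In passing from $r^{(n-1)}$ to $r^{(n)}$ or to $\tilde r^{(n)}$, no root decreases and the sum of the roots increases by $\kappa$. These states therefore share the same $\sigma$. Their functions $G$ differ by $O(1/N)$ away from the roots, and
\be
|E_n-E_{n-1}|\le C.
\label{lip}
\ee

Let a tilde refer to $\tilde r^{(n)}$ and its absence to $r^{(n)}$. Along a further subsequence, $N(\tilde G-G)$ converges to a function $D$ that is analytic off $I\cup\{k_*\}$. It has a simple pole of residue one at $k_*$. The two states have equal momenta, so at infinity
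\be
D\simeq2k^{-3}\lim(\tilde E_n-E_n).
\ee
By (\ref{apm}), the entire functions $N(\tilde\tau-\tau)$ converge to $-LD\cos\vartheta$, which is therefore entire. Hence $yD$ is analytic across $I$, and the Liouville theorem gives $yD=y(k_*)/(k-k_*)$. Thus
\be
\tilde E_n-E_n\to\tfrac12y(k_*)>0.
\ee
Every sequence has a subsequence of this kind, which proves the uniform gap $\Delta$.

Now let $\nabla$ be the forward difference in $n$ along the states $r^{(n)}$. We claim that, at any fixed distance from $I$,
\be
\nabla^sG=O(N^{-s}),\qquad s=1,2,3.
\label{diff}
\ee
The argument resembles the iteration of loop equations for random matrices \cite{borot}. The case $s=1$ was shown above. Let $s=2$ or $3$, and assume the lower orders. Then $D_s=\nabla^sG$ is $O(N^{1-s})$.

Write $a_\pm=e^{A_\pm}$ as in (\ref{apm}). Taylor expansion gives $\nabla^sa_\pm=a_\pm\nabla^sA_\pm+O(N^{-s})$. By Cauchy's estimate, the shift $ict$ changes $D_s$ by $O(N^{-s})$. So $\nabla^s\tau=-LYD_s+O(N^{-s})$ on $\Gamma$, and (\ref{factor}) yields
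\be
y_ND_s=-\frac{\nabla^s\tau}{Lg_N}+O(N^{-s})\quad\hbox{on }\Gamma.
\ee
The first term on the right is analytic inside $\Gamma$. The left side is analytic outside. It vanishes at infinity, because the momentum is linear in $n$ and so $D_s\simeq2\nabla^sE_n/(Nk^3)$. In the Cauchy formula for the exterior of $\Gamma$ the analytic term drops out, leaving $y_ND_s=O(N^{-s})$. Since $\Gamma$ can be taken arbitrarily close to $I$, this proves (\ref{diff}).

The coefficient of $k^{-3}$ now gives $\nabla^3E_n=O(N^{-2})$, uniformly in $n$ by the same subsequence argument. Since $E_n=E_{-n}$, summation gives
\be
E_n-E_0=n^2(E_1-E_0)+O(|n|^3/N^2).
\label{parab}
\ee

\subsection{Effective Hamiltonian}
\label{eff}

To identify the coefficient in (\ref{parab}) we use the quantum de Finetti theorem, as in Ref.~\cite{lewin}. It states that if all reduced density matrices of a sequence of bosonic states converge in trace norm, then their limits are $\int(|u\ra\la u|/L)^{\otimes s}d\nu(u)$ for one probability measure $\nu$ on normalized functions. Averages of commuting bounded one-body observables then converge jointly in law to their values in the random state $u$, since all moments converge.

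Let $\kappa n/\rho\to P$, with $P$ small. The kinetic energy per particle of $\Psi_n$ is bounded, so the theorem applies along a subsequence. Discarding one-particle momenta with $|p_j|>p_0$ changes $\hat P/\rho$ by at most $\sum p_j^2/\rho p_0$, whose mean is at most $C/p_0$. Letting $N\to\infty$ and then $p_0\to\infty$ shows that $\cP[u]=P$ for $\nu$-almost every $u$. The energy is the expectation of a positive two-body operator and is lower semicontinuous. Hence
\be
\liminf E_n/\rho\ge\int\cE\,d\nu\ge e(P).
\label{lower}
\ee

Conversely, the product state built from a minimizer for $e(P)$ has mean energy $\rho e(P)+O(1)$. Its momentum has mean $\rho P$ and variance $O(N)$. By the Chebyshev inequality, (\ref{lip}) and $H_0\ge0$, its mean energy is at least $E_n-o(N)$. Thus $E_n/\rho\to e(P)$.

Insert this limit in (\ref{parab}), compare with (\ref{eP}), and let $P\to0$. We obtain $\rho(E_1-E_0)\to-\kappa^2/2M$, which proves (\ref{disp}).

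We define the soliton position $\hat q$ in terms of the atomic positions by
\be
e^{i\kappa\hat q}=-\frac{\sum_je^{i\kappa x_j}}{|\sum_je^{i\kappa x_j}|}.
\ee
For $n=0$, equality in (\ref{lower}) and Sec.~\ref{minim} force $\nu$ to be carried by the functions $e^{i\theta}\phi(x-q)$. The number $d_1=\int\phi^2e^{i\kappa x}$ is negative, because $\phi^2$ is even and increases on $(0,L/2)$. So in the limit $\hat q$ coincides with $q$. For every continuous periodic $f$, the bounded quantity
\be
R_f=\frac1\rho\sum_jf(x_j)-\int f(x)\phi^2(x-\hat q)\,dx
\label{Rf}
\ee
therefore obeys $\|R_f\Psi_0\|\to0$. In other words, a single image of the gas shows a notch at $\hat q$.

To a periodic wavefunction $\chi(q)$ we assign the $N$-body state
\be
\cJ\chi=\sqrt L\,\chi(\hat q)\,\Psi_0(x_1,\dots,x_N).
\label{J}
\ee
Since $\Psi_0$ is translation invariant, $\hat q$ is uniformly distributed in it. So $\cJ$ is an isometry, and $\hat q$ has exactly the distribution $|\chi|^2$ in the state $\cJ\chi$. Moreover, $\cJ$ maps $e_n=e^{i\kappa nq}/\sqrt L$ into sector $n$. Approximating $\chi$ by bounded functions gives $\|R_f\cJ\chi\|\to0$ for every $\chi$.

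With suitable phases of $\Psi_n$,
\be
\|\Psi_n-\cJ e_n\|\to0\quad\hbox{for fixed }n.
\label{yrast}
\ee
To see this for $n>0$, put $F=\sum_je^{i\kappa x_j}/\rho d_1$. By (\ref{Rf}), $\|F^n\Psi_0-\cJ e_n\|\to0$. The state $\Psi_0$ is unique in its sector and can be taken real. Integration by parts then gives
\be
\la F^n\Psi_0|H_0-E_0|F^n\Psi_0\ra
=\frac12\sum_j\|(\partial_jF^n)\Psi_0\|^2,
\ee
which is $O(1/N)$. As $E_0-E_n=O(1/N)$, the gap $\Delta$ implies (\ref{yrast}). Complex conjugation gives the case $n<0$.

We now add the disorder and a small change $\omega/\rho$ of the rotation velocity:
\be
H=H_0+\frac1{\rho^2}\sum_jv(x_j)-\frac\omega\rho\hat P.
\label{H}
\ee
Here $v=\sum_lv_le^{i\kappa lx}$ is any real potential such that
\be
W_*=1+L\sum_l|v_l|e^{\eta|l|}<\infty
\label{analytic}
\ee
for some $\eta>0$. A speckle potential on a ring has finitely many Fourier components, so for it every $\eta$ is allowed. The factor $\rho^{-2}$ keeps the localization length fixed as the soliton mass grows. The examples of Ref.~\cite{mochol} have this strength, with $v$ of standard deviation about $0.06$ and $0.11$.

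Write $\cH=\rho(H-E_0)=\cH_0+W$, where $W=\rho^{-1}\sum_jv(x_j)$. Equation (\ref{Rf}) gives
\be
\|W\cJ\chi-\cJ U\chi\|\to0,\quad
U(q)=\int v(x)\phi^2(x-q)\,dx.
\label{WU}
\ee
Together with (\ref{disp}) and (\ref{yrast}), this identifies the effective Hamiltonian
\be
h=-\frac{p^2}{2M}-\omega p+U(q),\qquad p=-i\partial_q.
\label{h}
\ee
Up to a constant, $h/\rho$ at $\omega=0$ is the ring version of the Hamiltonian of Refs.~\cite{sacha,mochol}. The term $\omega p$ can be gauged into a boundary twist of angle $M\omega L$. If this angle is not a multiple of $\pi$, the two Floquet multipliers at an eigenvalue differ, and all eigenvalues of $h$ are nondegenerate.

\subsection{Anderson localization of a dark soliton}
\label{loc}

For disordered $v$, the operator $-h$ is a one-dimensional random Schr\"odinger operator. Its eigenfunctions $\psi_a$ are the Anderson localized soliton states studied in Ref.~\cite{mochol}. Our main result transfers them to the $N$-body system, realization by realization.

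{\bf Theorem.} {\it Fix $L>0$ and a potential $v$ obeying (\ref{analytic}). Let $N\to\infty$ through even values.

(i) For any $\omega$, let $\psi$ be a normalized eigenfunction of $h$ with a nondegenerate eigenvalue $\epsilon$. Then
\be
|\la\cJ\psi|e^{-iHt}|\cJ\psi\ra|\to1
\label{surv}
\ee
uniformly for $|t|\le\exp(\gamma\sqrt N)$, where $\gamma>0$ depends only on $L$ and $v$. For a speckle potential $\gamma$ is arbitrary.

(ii) For all $\omega$ outside a set of Lebesgue measure zero, every eigenvalue $\epsilon$ of $h$ is nondegenerate. For each of them $H$ has exact normalized eigenstates $\Phi_N$, with energies $E_0+[\epsilon+o(1)]/\rho$, such that
\be
\big\|\Phi_N-\sqrt L\,\psi(\hat q)\Psi_0\big\|\to0.
\label{main}
\ee
In particular, (\ref{surv}) holds uniformly for all real $t$.

(iii) For the same $\omega$, prepare the gas in $\cJ\chi$ with any normalized $\chi$. Let $\Pr_t(B)$ be the probability of finding $\hat q$ in a set $B$ at time $t$. Then
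\be
\limsup_{N\to\infty}\,\sup_t\,{\textstyle\Pr_t(B)}^{1/2}
\le\sum_a|\la\psi_a|\chi\ra|\Big(\int_B|\psi_a|^2\Big)^{1/2}.
\label{dyn}
\ee
The notch also keeps its shape: $\sup_t\|R_fe^{-iHt}\cJ\chi\|\to0$ for every continuous periodic $f$.}

The right side of (\ref{dyn}) is the usual eigenfunction correlator of one-body localization theory. Any exponential bound on it thus holds for the interacting gas, with the supremum over time taken before the limit $N\to\infty$. By (\ref{disp}), the states (\ref{main}) lie an energy of order $N$ above the ground state.

\subsection{Lifetime of the localized states}
\label{life}

We prove the theorem in five steps. Fix integers $\omega_0>|\omega|$ and $z_0>|\epsilon|+1$.

{\it 1. A barrier in momentum space.} Let $R=\lfloor a\sqrt N\rfloor$. By (\ref{disp}) we can choose $a>0$, depending only on $L$, so that $E_0-E_n\le\Delta/2$ for $|n|\le3R$ and large $N$. In each of these sectors $\cH_0$ has one yrast level,
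\be
\epsilon_n=-\frac{(\kappa n)^2}{2M}[1+o(1)]-\omega\kappa n,
\label{en}
\ee
and all its other levels exceed $\rho\Delta/3$. Hence there is an $n_0$, independent of $N$, with the following property. In the {\it barrier} $n_0<|n|\le3R$, the spectrum of $\cH_0$ is at distance at least $2W_*$ from $[-z_0,z_0]$.

Let $\cH_c$, $\cH_+$ and $\cH_-$ be the restrictions of $\cH$ to the sectors $|n|\le2R$, $n>2R$ and $n<-2R$. Write
\be
\cH=\cH_d+X,\qquad\cH_d=\cH_c\oplus\cH_+\oplus\cH_-.
\ee
The operator $X$ is the part of $W$ that connects different blocks. The operator $\cH$ and its three blocks are bounded below and have discrete spectra.

{\it 2. Decay inside the barrier.} We use exponential weights, following Combes and Thomas \cite{combes}. Let $d(n)$ be the distance from $n$ to the complement of the barrier. The Fourier component $v_l$ contributes to $W$ a term of norm at most $L|v_l|$ that shifts $n$ by $l$. Thus $\|e^{\eta d}We^{-\eta d}\|\le W_*$.

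Let $\Phi$ be a normalized eigenvector of $\cH$ with eigenvalue $|z|\le z_0$. On the barrier sectors, $\Phi=-(\cH_0-z)^{-1}W\Phi$. Elsewhere $d=0$. Therefore
\be
\|e^{\eta d}\Phi\|\le1+\tfrac12\|e^{\eta d}\Phi\|,
\ee
and $\|e^{\eta d}\Phi\|\le2$, since $d$ is bounded. The same argument applies to eigenvectors of $\cH_c$, which vanish for $|n|>2R$.

A shift from $n$ to $n+l$ that connects two blocks satisfies $d(n)+|l|\ge d(\pm2R)\ge R$. So $\|Xe^{-\eta d}\|\le W_*e^{-\eta R}$. For both kinds of eigenvector,
\be
\|X\Phi\|\le\zeta\equiv2W_*e^{-\eta R}.
\label{small}
\ee

{\it 3. The central block.} Take a trigonometric polynomial $\chi=\sum\chi_ne_n$. Equations (\ref{yrast}), (\ref{WU}) and (\ref{en}) give
\be
\Big\|\cH_c\sum\chi_n\Psi_n-\cJ h\chi\Big\|\to0.
\ee
Approximating $\psi$ by its Fourier sums, we see that $\cH_c$ has an eigenvalue $z_c\to\epsilon$.

Choose a closed interval of length at most one, centered at $\epsilon$, that contains no other eigenvalue of $h$. Let $\Phi$ be any sequence of normalized eigenvectors of $\cH_c$ with eigenvalues $z$ in that interval. Then $\|\cH_0\Phi\|\le z_0+W_*$. By step 1, the part of $\Phi$ outside the yrast states has norm $O(1/N)$, and the coefficients $c_n=\la\Psi_n|\Phi\ra$ obey $\sum n^4|c_n|^2\le C$.

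Along a subsequence, $z$ therefore converges and $\|\Phi-\cJ\chi\|\to0$ for some normalized $\chi$. Passing to the limit in
\be
\epsilon_nc_n+\la W\Psi_n|\Phi\ra=zc_n
\ee
shows that $\chi$ is an eigenfunction of $h$ with its eigenvalue in the interval. So $\chi$ equals $\psi$ up to a phase. Two orthogonal sequences cannot both behave in this way. Hence, for large $N$, $z_c$ is simple and is the only eigenvalue of $\cH_c$ in the interval. With a suitable phase its eigenvector obeys
\be
\|\Phi_c-\cJ\psi\|\to0.
\label{central}
\ee

By (\ref{small}), $\|(\cH-z_c)\Phi_c\|\le\zeta$. Hence $e^{-iHt}\Phi_c$ differs from a phase times $\Phi_c$ by at most $\zeta|t|/\rho$. This proves (i) for any $\gamma<\eta a$.

{\it 4. Absence of resonances.} We move the levels with a parameter, as in Wegner's estimate \cite{wegner} and in Hassell's treatment of quasimodes \cite{hassell}.

First we count them. For $|\omega|\le\omega_0$ we have $H\ge\frac14\sum p_j^2-C$, and $E_0\le CN$. By the min-max principle, the number of eigenvalues not exceeding $z_0$ in each block is at most the number ${\cal N}$ of free-boson states with $\sum p_j^2\le CN$. For any $\beta>0$,
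\be
{\cal N}\le e^{\beta CN}\prod_{r\in\mathbb Z+1/2}
\frac1{1-e^{-\beta\kappa^2r^2}}
\le e^{\beta CN+C/\sqrt\beta}.
\ee
The choice $\beta=N^{-2/3}$ gives ${\cal N}\le\exp(CN^{1/3})$.

Next, $\partial\cH/\partial\omega=-\hat P$. In the central block $|\hat P|\le2R\kappa$, while $\pm\hat P\ge(2R+1)\kappa$ in the block $\cH_\pm$. By the min-max principle, the difference between the $i$th eigenvalue of $\cH_c$ and the $j$th eigenvalue of $\cH_\pm$ is monotone in $\omega$ and changes at a rate of at least $\kappa$. Its modulus is at most $\sqrt\zeta$ only on a set of measure at most $2\sqrt\zeta/\kappa$.

Call $\omega\in[-\omega_0,\omega_0]$ resonant if this happens for some $i,j\le{\cal N}$. The resonant set has measure at most
\be
\frac{4{\cal N}^2\sqrt\zeta}{\kappa}
\le C\exp\left(CN^{1/3}-\tfrac12\eta a\sqrt N\right).
\label{measure}
\ee
This is summable over $N$. By the Borel-Cantelli lemma, almost every $\omega$ is resonant for only finitely many $N$. We discard the exceptional sets for all integers $\omega_0$ and $z_0$, and also the points where $M\omega L$ is a multiple of $\pi$. The discarded set has measure zero.

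{\it 5. Exact eigenstates.} Take any remaining $\omega$ and large $N$. By steps 3 and 4, $z_c$ is a simple eigenvalue of $\cH_d$, at distance at least $\sqrt\zeta$ from the rest of its spectrum. Since $\|(\cH-z_c)\Phi_c\|\le\zeta$, the full operator $\cH$ has a normalized eigenvector $\Phi_N$ whose eigenvalue is within $\zeta$ of $z_c$. Applying (\ref{small}) to this eigenvector gives
\be
\|(\cH_d-z_c)\Phi_N\|\le2\zeta.
\ee
The component of $\Phi_N$ orthogonal to $\Phi_c$ thus has norm at most $2\sqrt\zeta$. With (\ref{central}) and a choice of phase, this proves (ii).

By (ii), each $e^{-iHt}\cJ\psi_a$ differs from a phase times $\cJ\psi_a$ by $o(1)$, uniformly in $t$. For a finite sum $\chi=\sum\chi_a\psi_a$, both claims of (iii) follow from the triangle inequality and the properties of $\cJ$ given below (\ref{J}). For general $\chi$, the omitted tail has arbitrarily small norm, independent of $N$ and $t$. This completes the proof.

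\section{Conclusions}
\label{concl}

We have derived the localized states of a dark soliton from the Lieb-Liniger Hamiltonian with disorder. Reference~\cite{mochol} assumed an effective Hamiltonian and estimated a finite lifetime from one-phonon emission. Here the effective Hamiltonian is obtained as a limit of the $N$-body problem, and all orders in the disorder and all phonon processes are included. For almost every rotation velocity the localized states approach exact eigenstates, so they have an infinite lifetime. At every velocity a nondegenerate state lives longer than any power of $N$.

The theorem concerns a ring, and $N\to\infty$ is taken at fixed $L$. The length may be arbitrarily large, but we have not estimated how large $N$ must then be. The result therefore does not replace the numerical lifetimes of Ref.~\cite{mochol} for a box with $L\gg\rho$, where phonons are effectively continuous and the barrier of Sec.~\ref{life} is absent. Nor have we reproved the exponential localization of the one-body eigenfunctions. What we have shown is that their localization passes to the interacting gas and persists for all times.

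\end{document}
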